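\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\pr}{\triangleright}

\title{Justifiable Improvements Are Almost Always Enough for Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An improvement over Deferred Acceptance is justifiable if every student whose priority it violates either gains from it or cannot gain from any improvement. Ortega and Arribillaga prove that their SJBC+ algorithm is efficient among justifiable matchings. We show that in large random one-to-one markets with $n$ students and few or no spare seats, every SJBC+ outcome is fully Pareto-efficient with probability $1-O(1/\ln^3 n)$. The rate is tight: in the uniform balanced market, the failure probability lies between $(1/2-o(1))/\ln^3n$ and $(7/12+o(1))/\ln^3n$. The proof rests on a new guarantee valid in every problem: no justifiable matching benefits a strict superset of the SJBC+ beneficiaries. Finally, we show that deciding whether a justifiable and efficient matching exists is NP-complete.
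\end{abstract}

\section{From Constrained to Full Efficiency}

Deferred Acceptance (DA) can only be improved upon by overriding someone's priority. \citet{OA} propose that this be allowed when the affected student gains from the improvement, or could not gain from any improvement. They call such matchings \emph{justifiable}. Their main theorem (Theorem 2 in their paper) shows that a polynomial-time algorithm, SJBC+, finds a justifiable matching that no other justifiable matching Pareto-dominates.

How far is this from full efficiency? They give a problem in which no justifiable matching is Pareto-efficient. In their simulations with independent preferences, SJBC+ is efficient in 67\%, 63\% and 71\% of markets with 50, 100 and 200 students. These figures leave open whether the conflict between justifiability and efficiency persists in large markets. We prove that it disappears, and determine how fast.

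We first strengthen their theorem for every problem, with arbitrary quotas. The beneficiaries of SJBC+ form a maximal set among justifiable matchings. Moreover, if the algorithm leaves out any improvable student, then it leaves out one who could not be added even if all priorities were ignored (Theorem~\ref{thm:sat}).

This leads to our main result. In random one-to-one markets with $n$ students, with probability $1-O(1/\ln^3n)$, \emph{every} SJBC+ outcome is Pareto-efficient among \emph{all} matchings (Theorem~\ref{thm:main}). Preferences may be correlated, and the market may be balanced, short of seats, or have a few seats to spare. Justifiability also costs few beneficiaries: the best unconstrained improvement helps only $O(n/\ln^3n)$ more students in expectation.

If there is a seat for everyone, the order $1/\ln^3n$ is exact (Theorem~\ref{thm:rate}). If even one seat is missing, the failure probability is polynomially small. Finally, there is no worst-case counterpart: unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds a justifiable and efficient matching whenever one exists (Theorem~\ref{thm:np}).

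\paragraph{Outline.} Earlier work is reviewed in Section~\ref{sec:lit}, and definitions are in Section~\ref{sec:model}. The guarantees for SJBC+ are in Section~\ref{sec:results}, the hardness result in Section~\ref{sec:np}, and open questions in Section~\ref{sec:conc}. Longer proofs are in the appendices.

\section{Literature}\label{sec:lit}

Justifiability is an alternative to the consent approach of \citet{Kesten}. Like SJBC+ itself, our deterministic arguments use improvement cycles \citep{EE,DGY}. The first half of the proof of Theorem~\ref{thm:sat} adapts the rerouting argument by which \citet{OA} prove constrained efficiency.

The closest large-market results are those of \citet{OZAZ}. They show that DA's envy digraph has a giant strongly connected component, and that every maximal cycle packing covers almost all students. \citet{OZZ} study the average rank of efficient improvements. Neither paper imposes justifiability. Statements about almost all students are not enough for our purpose, because one left-out student can veto a trade.

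We use the coupon-collector description of DA \citep{Wilson,Knuth}, with logit preferences as in \citet{ABZ}. Three steps in the proof of Lemma~\ref{lem:bottle} follow known ideas. We reprove a weak form of the bound on the worst rank in \citet{Pittel}. We treat large sets with a coupling used by \citet{OZAZ}. For small sets we show that vertices of low degree are far apart, a standard device for random graphs \citep{Bollobas}. The effect of one missing seat echoes \citet{AKL}.

\section{Model}\label{sec:model}

A problem has a finite set $I$ of students and a finite set of schools with quotas. Student $i$ has a strict preference $\succ_i$ over the schools and being unassigned. School $s$ has a strict priority order $\pr_s$, and $h$ \emph{outranks} $i$ at $s$ if $h\pr_s i$. Let $\delta$ be the outcome of student-proposing DA. It is stable, and all students weakly prefer it to every stable matching \citep{GS}. Student $i$ \emph{envies} $s$ if $s\succ_i\delta_i$. Envy always refers to the DA assignment.

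\paragraph{Justifiability.} An \emph{improvement} is a matching $\mu$ with $\mu_i\succeq_i\delta_i$ for all $i$. Its \emph{beneficiaries} are $\BB(\mu)=\{i:\mu_i\succ_i\delta_i\}$. Only full schools are envied, so every improvement fills as many seats at each school as $\delta$ does, and leaves the same students unassigned. A student is \emph{improvable} if she benefits from some improvement. Let $\RR(\mu)$ be the set of improvable students outside $\BB(\mu)$, whom we call \emph{left out}. An improvement $\mu$ is \emph{justifiable} if there are no $h\in\RR(\mu)$ and $i\in I$ such that $h$ envies $\mu_i$ and outranks $i$ there.

\paragraph{The SJBC+ algorithm.} For a set $B$ of students, let $\HH(B)$ consist of the improvements $\mu$ with the following property: for each beneficiary $i$, every improvable student who envies $\mu_i$ and outranks $i$ there belongs to $B$.

SJBC+ starts from the beneficiary set $B$ of a particular justifiable matching, called JBC. It chooses a matching in $\HH(B)$ that benefits all of $B$ and, subject to this, as many students as possible. It replaces $B$ by the new beneficiary set and repeats until this set stops growing, at $B^*$. It ends by executing Pareto-improving trades within $B^*$ that preserve justifiability. Different selections can give different outcomes.

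Theorem 2 of \citet{OA} states that, if $\delta$ is inefficient, every outcome Pareto-dominates $\delta$, is justifiable, is not Pareto-dominated by a justifiable matching, retains the JBC beneficiaries, and is computable in polynomial time. If $\delta$ is efficient, we take it as the outcome. Besides this theorem we need only the stopping rule: the outcome has beneficiary set $B^*$, and no matching in $\HH(B^*)$ benefits a strict superset of $B^*$.

\paragraph{Exchange digraph.} For an improvement $\mu$, the digraph $D_\mu$ on the assigned students has an arc $i\to j$ if $i$ envies $\mu_j$ and $\mu_j\ne\mu_i$. The arc is \emph{admissible} if no student of $\RR(\mu)$ who envies $\mu_j$ outranks $i$ there. \emph{Executing} a cycle gives each of its members her successor's seat. A cycle is \emph{improving} if each member prefers that seat to her seat under $\mu$. Two facts follow directly from the definitions.
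\begin{enumerate}
\item[(F1)] Executing a cycle gives an improvement whose beneficiaries are $\BB(\mu)$ and the members of the cycle. If $\mu$ is justifiable and all arcs of the cycle are admissible, the result is justifiable and lies in $\HH(\BB(\mu))$.
\item[(F2)] An improvement $\nu$ with $\BB(\nu)\supseteq\BB(\mu)$ is obtained from $\mu$ by executing disjoint cycles. Indeed, $\mu$ and $\nu$ fill the same seats, and every student who moves belongs to $\BB(\nu)$.
\end{enumerate}
In particular, the improvable students are those on cycles of $D_\delta$.

\section{Results}\label{sec:results}

\subsection{A Stronger Guarantee in Every Problem}

\begin{definition}
A justifiable matching $\mu$ is \emph{saturated} if no justifiable matching Pareto-dominates it, and no justifiable matching benefits a strict superset of $\BB(\mu)$.
\end{definition}

The second requirement does not follow from the first. In Example 1 of \citet{OA}, the JBC outcome satisfies all conclusions of their Theorem 2. Yet it benefits only three of the six improvable students, while another justifiable matching benefits all six.

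\begin{theorem}\label{thm:sat}
In every problem:
\begin{enumerate}
\item every SJBC+ outcome is saturated;
\item if $\mu$ is saturated and $\RR(\mu)\neq\emptyset$, there is $r\in\RR(\mu)$ such that no walk of positive length in $D_\mu$ leads from $\RR(\mu)$ to $r$;
\item if some improvement benefits all improvable students, then every SJBC+ outcome does so and is Pareto-efficient.
\end{enumerate}
\end{theorem}

\begin{proof}
{[Part 1]} Let $\mu$ be an outcome and $R=\RR(\mu)$. Suppose that $\nu$ is justifiable and $\BB(\nu)\supsetneq\BB(\mu)$. Among the cycles in (F2), keep those that meet $R$. Their vertex set $J$ contains the nonempty set $\BB(\nu)\cap R$.

For $j\in J$, let $\pi(j)$ be her predecessor on her cycle. If $\pi(j)\to j$ is admissible, put $c(j)=\pi(j)$. Otherwise let $c(j)$ be the highest-priority student of $R$ who envies $\mu_j$. She outranks $\pi(j)$ at $\mu_j=\nu_{\pi(j)}$, so she lies in $\BB(\nu)\cap R\subseteq J$ because $\nu$ is justifiable. In both cases $c(j)\to j$ is admissible.

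Iterating $c$ gives an admissible cycle in $J$. If it avoided $R$, then $c=\pi$ along it, so it would be one of the cycles we kept, all of which meet $R$. Hence it meets $R$, and (F1) contradicts the stopping rule.

[Part 2] By (F1), no admissible cycle meets $R=\RR(\mu)$. Hence some $r\in R$ cannot be reached from $R$ by an admissible walk of positive length. Suppose that some walk of positive length leads from $R$ to $r$, and let $i\to j$ be its last inadmissible arc. Let $h$ be the highest-priority student of $R$ who envies $\mu_j$. Then $h\to j$, followed by the rest of the walk, is admissible, a contradiction.

[Part 3] The student $r$ lies on no cycle of $D_\mu$, so by (F2) no improvement benefits all of $\BB(\mu)\cup\{r\}$. The hypothesis therefore forces $\RR(\mu)=\emptyset$. Any matching that Pareto-dominates $\mu$ would then be justifiable, so there is none.
\end{proof}

We also record what must happen when a saturated matching falls short of an unconstrained one.

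\begin{lemma}\label{lem:veto}
Let $\mu$ be saturated. Suppose that $\mu$ is inefficient, or that some improvement benefits a strict superset of $\BB(\mu)$. Then $D_\mu$ has a cycle with an arc $b\to a$ such that some $h\in\RR(\mu)\setminus\{a,b\}$ envies $\mu_a$ and outranks $b$ there. If $\mu$ is inefficient, the cycle can be chosen improving.
\end{lemma}

\begin{proof}
By (F2), there is an improving cycle in the first case and a cycle meeting $\RR(\mu)$ in the second. By (F1) and saturation, it has an inadmissible arc $b\to a$, which provides $h$. We have $h\ne b$ since $h$ outranks $b$, and $h\ne a$ since $h$ does not envy $\mu_h=\delta_h$.
\end{proof}

\subsection{Full Efficiency in Large Markets}

Fix $\Delta\ge1$ and $0<\gamma<1/2$. A \emph{random market} has $n$ students and $m$ schools with one seat each, where
\[
n/\Delta\le m\le n+n^\gamma .
\]
Each school has a popularity $w_s\in[1,\Delta]$. Each student finds all schools acceptable, and ranks them by sampling without replacement with probabilities proportional to popularity. Priorities are uniformly random, and all these orders are independent. The \emph{uniform balanced market} has $m=n$ and $w_s=1$ for all $s$. It is the independent-preferences design simulated by \citet{OA}. We write $c,C$ for positive constants, independent of $n$, $m$ and the popularities, that may change from line to line.

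\begin{theorem}\label{thm:main}
In a random market, as $n\to\infty$:
\begin{enumerate}
\item With probability $1-O(1/\ln^3n)$, every saturated matching, and hence every SJBC+ outcome, is Pareto-efficient, and no improvement benefits a strict superset of its beneficiaries. If $m<n$, this probability is $1-O(n^{-c})$.
\item With $\nu$ ranging over all improvements and $\mu$ over saturated matchings,
\[
\E\Big[\max_\nu|\BB(\nu)|-\min_\mu|\BB(\mu)|\Big]=O(n/\ln^3n).
\]
\end{enumerate}
\end{theorem}

The idea is to study where SJBC+ can stop, without following its iterations. By Theorem~\ref{thm:sat}, if it leaves someone out, some set of schools has too few students wanting to enter it. We show that such a set must be almost the whole market. Left-out students can then veto trades only within small groups of students who envy few schools, and these groups rarely have any trade to make.

Let $\Gamma$ be the bipartite graph of DA applications, which joins $i$ to $s$ if $s\succeq_i\delta_i$. We write $\Gamma[\cdot]$ for induced subgraphs.

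\begin{definition}
A \emph{bottleneck} of size $k\ge2$ consists of a set $A$ of $k$ assigned students and a set $W$ of $k$ schools, such that $\Gamma[A\cup W]$ is connected and $A$ contains every assigned student who envies a school in $W$.

A \emph{cluster} is a set $X$ of assigned students for which there is a set $Y$ of at most $|X|$ schools, such that $\Gamma[X\cup Y]$ is connected and $Y$ contains every school envied by a student in $X$. It is \emph{cyclic} if $Y$ can be chosen so that this graph has a cycle.
\end{definition}

\begin{lemma}\label{lem:cluster}
There is $\varepsilon>0$ such that the following holds for each fixed $j\ge1$. The expected number of students in clusters of size between $j$ and $2\varepsilon n$ is $O(n/\ln^jn)$. The expected number of cyclic clusters of these sizes is $O(1/\ln^jn)$, and it is $O(n^{-j/3})$ if $m<n$.
\end{lemma}

We fix this $\varepsilon$ from now on.

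\begin{lemma}\label{lem:bottle}
With probability $1-O(n^{-c})$, every bottleneck has size greater than $\min(n,m)-\varepsilon n$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemmas}. For an improvement $\nu$, let $\Out_\nu(i)$ be the set of students that $i$ reaches in $D_\nu$, and $\In_\nu(i)$ the set of those who reach $i$. Both include $i$. In $\Gamma$, each assigned student $j$ is adjacent to $\nu_j$, and each arc $j\to j'$ gives an edge between $j$ and $\nu_{j'}$. It follows that:
\begin{enumerate}
\item[(F3)] $\Out_\nu(i)$ is a cluster, with $Y=\nu(\Out_\nu(i))$. It is cyclic if it contains a cycle of $D_\nu$.
\item[(F4)] If an assigned student other than $i$ envies $\nu_i$, then $\In_\nu(i)$ and $\nu(\In_\nu(i))$ form a bottleneck.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the event of Lemma~\ref{lem:bottle} holds, and let $\mu$ be saturated. If $\RR(\mu)\ne\emptyset$, take $r$ from Theorem~\ref{thm:sat}. She lies on a cycle of $D_\delta$, so another assigned student envies $\mu_r=\delta_r$. By (F4), fewer than $\varepsilon n$ assigned students lie outside $\In_\mu(r)$. For $h\in\RR(\mu)$, the choice of $r$ gives $\Out_\mu(h)\cap\In_\mu(r)\subseteq\{r\}$. Thus
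\begin{equation}\label{eq:small}
|\Out_\mu(h)|\le\varepsilon n+1\qquad\text{for every saturated $\mu$ and every }h\in\RR(\mu).
\end{equation}

[Part 1] If either conclusion fails for $\mu$, take $h,a,b$ from Lemma~\ref{lem:veto}. The set $\Out_\mu(h)$ contains these three students and a cycle. By (F3) and \eqref{eq:small}, it is a cyclic cluster of size between $3$ and $2\varepsilon n$. Lemma~\ref{lem:cluster} gives both bounds.

[Part 2] Call a student exceptional if she belongs to a cluster of size between $3$ and $2\varepsilon n$, or to a cyclic cluster of size $2$. In expectation there are $O(n/\ln^3n)$ such students.

Let $h\in\RR(\mu)$ be non-exceptional. Then $\Out_\mu(h)=\{h,a\}$ and its only arc is $h\to a$. So $h$ envies only $s=\mu_a$, and $a$ envies no school other than $s$. If $\delta_a=s$, then $h$ would lie on no cycle of $D_\delta$. Hence $a\in\BB(\mu)$. An improvement $\nu$ that benefits $h$ gives her $s$, and so does not benefit $a$. Distinct such beneficiaries $h$ of $\nu$ receive distinct schools, and so correspond to distinct students $a$.

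Therefore $|\BB(\nu)|-|\BB(\mu)|$ is at most the number of exceptional students. Failure of the event in Lemma~\ref{lem:bottle} adds only $O(n^{1-c})$ to the expectation.
\end{proof}

\subsection{The Exact Rate}

\begin{theorem}\label{thm:rate}
In a random market with $m\ge n$, all saturated matchings are inefficient with probability $\Theta(1/\ln^3n)$. In the uniform balanced market,
\begin{align*}
\Pr(\text{all saturated matchings are inefficient})&=\frac{1/2+o(1)}{\ln^3n},\\
\Pr(\text{some saturated matching is inefficient})&=\frac{7/12+o(1)}{\ln^3n}.
\end{align*}
\end{theorem}

The failure probability of every selection of SJBC+ lies between these two values. The proof, in Appendix~\ref{app:rate}, shows that almost every failure has the same cause. Two students want to swap schools, and a third, who cannot be helped, has a priority between theirs at one of the two schools. This resembles the priority cycles of \citet{Ergin} and Example 2 of \citet{OA}. Each of the three students must receive her second or third choice under DA, which costs a factor of order $1/\ln n$.

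\section{The Limits of Worst-Case Guarantees}\label{sec:np}

One might hope for an algorithm that is efficient whenever justifiability permits, or that maximizes the number of beneficiaries. Both goals are intractable.

\begin{theorem}\label{thm:np}
Even with unit quotas, deciding whether a justifiable and Pareto-efficient matching exists is NP-complete. For every fixed $\theta\in(0,1)$, it is NP-hard to approximate the largest number of beneficiaries of a justifiable matching within a factor $|I|^{1-\theta}$.
\end{theorem}

The reduction is in Appendix~\ref{app:np}. It uses the fact that a left-out student can veto trades in parts of the market where she could never trade herself.

\section{Conclusion}\label{sec:conc}

In large random one-to-one markets, the constrained efficiency of SJBC+ is almost always full efficiency, whichever selections the algorithm makes. Theorems~\ref{thm:main} and~\ref{thm:rate} are asymptotic, and do not predict the frequencies at the simulated sizes. They also do not cover larger quotas, markets with $\sqrt n$ or more spare seats, or the Gaussian correlated preferences simulated by \citet{OA}. Finally, our lower bound concerns saturated matchings. We do not know how much smaller the failure probability can be for a justifiable mechanism that gives up some beneficiaries.

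\appendix

\section{Proofs of Lemmas \ref{lem:cluster} and \ref{lem:bottle}}\label{app:lemmas}

Throughout, $n$ is large. Put $\alpha=2\Delta/m=O(1/n)$. Given an initial segment of a student's list of length at most $m/2$, her next choice is any given school with probability at most $\alpha$. Let $\Gamma_d$ join each student to her first $d$ choices. For $d\le m/2$ and any set $F$ of student--school pairs,
\begin{equation}\label{eq:edges}
\Pr(F\subseteq\Gamma_d)\le(\alpha d)^{|F|}.
\end{equation}

\subsection{DA in continuous time}

Give each student $i$, for each school $s$, an independent Poisson process of rate $w_s$, with first point $E_{is}$. Ranking schools by increasing $E_{is}$ yields the required preferences. We run DA with one unseated student active at a time, chosen on the basis of the past. Only her clock advances. Each point she reaches is a \emph{draw} of the corresponding school. Her first draw of a school is an application, and later ones are \emph{repeats} with no effect. We use three standard facts.
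\begin{enumerate}
\item[(D1)] The applications and the outcome do not depend on the order in which students act. In particular, a run without some students can be completed to a run of the whole market.
\item[(D2)] In total elapsed time, the draws of different schools form independent Poisson processes of rates $w_s$, which we extend beyond the end of the run. The schools drawn by a fixed set of students form an initial segment of an i.i.d.\ sequence with probabilities proportional to $w_s$.
\item[(D3)] Given the past, an application to a school with $N$ earlier applicants is tentatively accepted with probability $1/(N+1)$.
\end{enumerate}
If $m\ge n$, the run ends as soon as only $m-n$ schools remain undrawn.

\begin{lemma}\label{lem:accept}
Let $X$ be a set of $k$ students, where $1\le k\le\min(n,m)/2$. Condition on their preferences, and choose schools $(s_i)_{i\in X}$. The probability that $\delta_i=s_i$ for all $i\in X$ is at most $\rho_k^k$, where
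\[
\rho_k=\begin{cases}Cn^{-1/3}&\text{if $m<n$ and $k\le n^{1/4}$,}\\ C/\ln(n/k)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
We may assume that the $s_i$ are distinct. Delete $X$ and these schools, and let $\delta'$ be the DA outcome of the remaining market. For $j\notin X$, let $x_j=E_{j\delta'_j}$, with $x_j=\infty$ if $j$ is unassigned. Put $\Lambda=\sum_{j\notin X}\min(x_j,1)$.

If $\delta_i=s_i$ for all $i\in X$, then $\delta$ restricts to a stable matching of the remaining market, so $\delta'_j\succeq_j\delta_j$ for $j\notin X$. Each $j$ with $E_{js_i}<x_j$ therefore envies $s_i$, and $i$ must outrank her there. Let $N_i$ be the number of such $j$.

Given the remaining market, the $N_i$ are independent of each other and of the deleted schools' priorities. Each is a sum of independent Bernoulli variables, with mean at least $\sum_j(1-e^{-x_j})\ge\Lambda/2$. For such a sum $N$,
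\[
\E\frac1{N+1}=\int_0^1\E z^N\,dz\le\int_0^1e^{-(1-z)\E N}dz\le\frac1{\E N}.
\]
For every $\lambda>0$, the probability in question is thus at most $(2/\lambda)^k+\Pr(\Lambda<\lambda)$.

To bound the last term, run DA in the remaining market, but stop any student whose clock reaches $1$. By total time $\Lambda$, everyone is seated or stopped. If $\Lambda<\lambda$, fewer than $\lambda$ students are stopped, so at most $m-n+\lambda$ schools are undrawn at time $\lambda$.

Take $\lambda=\ln(n/k)/(4\Delta)$. By (D2), the number of undrawn schools is a sum of independent indicators with mean at least
\[
(m-k)e^{-\Delta\lambda}\ge ck(n/k)^{3/4}\ge 2(m-n+\lambda).
\]
Chernoff's inequality gives $\Pr(\Lambda<\lambda)\le\exp(-ck(n/k)^{3/4})\le(C/\ln(n/k))^k$. This proves the second bound.

If $m<n$, take instead $\lambda=n^{1/3}$. Except with probability $O(ne^{-c\lambda})$, three things hold. Every student $j$ has $E_{js}<1$ for at least $cn$ remaining schools. By time $\lambda$, every school is drawn at most $2\Delta\lambda$ times. By the same time, every student is displaced at most $2\Delta\lambda$ times, since the school she holds is drawn at rate at most $\Delta$.

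As seats are lacking, someone is stopped. If also $\Lambda<\lambda$, she has made at least $cn$ applications to schools with at most $2\Delta\lambda$ earlier applicants, and at most $2\Delta\lambda$ were accepted. By (D3) and Chernoff's inequality, this has probability at most $e^{-cn^{2/3}}$ for each student. Hence $\Pr(\Lambda<\lambda)=O(ne^{-c\lambda})\le n^{-k/3}$ for $k\le n^{1/4}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cluster}}

Consider clusters of size $k\le m/(4\Delta)$, so that $k\alpha\le1/2$. By adding DA schools of students in $X$, we may assume $|Y|=k$. Then $\Gamma[X\cup Y]$ contains a graph $F$ that is a spanning tree or, for a cyclic cluster, a spanning tree plus one edge.

Fix $X$, $Y$ and $F$, and let $f_i$ be the degree of student $i$ in $F$. Suppose that $\delta_i$ is her $d$-th choice, where $f_i\le d\le k+1$. Her neighbours in $F$ are among her first $d$ choices, and at least $d-f_i-1$ other choices among the first $d-1$ lie in $Y$. Summed over $d$, the probability that her list has this form is at most
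\[
\sum_{d\ge f_i}f_i!\binom d{f_i}\alpha^{f_i}2^{-(d-f_i-1)}=4f_i!\,(2\alpha)^{f_i}.
\]
Given the lists and the values of $d$, Lemma~\ref{lem:accept} contributes a factor $\rho_k^k$. So $(X,Y,F)$ occurs with probability at most $(4\rho_k)^k(2\alpha)^{|F|}\prod_if_i!$.

By the bipartite Pr\"ufer code, the number of spanning trees with student degrees $(f_i)$ is $k^{k-1}(k-1)!/\prod_i(f_i-1)!$. Since $\sum_if_i=2k-1$, there are at most $4^k$ degree sequences, and each has $\prod_if_i\le2^k$. The sum of $\prod_if_i!$ over all trees is therefore at most $8^kk^{2k}$. Adding an edge multiplies this bound by at most $k^3$.

There are at most $(Cn/k)^{2k}$ pairs $(X,Y)$. Hence the expected number of clusters of size $k$ is at most $n(C\rho_k)^k$, and that of cyclic clusters is at most $(C\rho_k)^k$.

Choose $\varepsilon\le1/(8\Delta^2)$ so small that $C\rho_k\le1/2$ for $k\le2\varepsilon n$. Sizes $k>n^{1/4}$ then contribute $n^{-\omega(1)}$. For smaller $k$ we have $\rho_k=O(1/\ln n)$, and $\rho_k=O(n^{-1/3})$ if $m<n$. Summing over $k\ge j$, with weight $k$ when counting students, proves the lemma. \qed

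\subsection{Proof of Lemma \ref{lem:bottle}}

Let $L=\lceil\ln^3n\rceil$. Steps 1--3 treat $m\ge n$, where all students are assigned. Step 4 treats $m<n$.

\medskip\noindent\textbf{Step 1} [Few applications and repeats]. Let $\mathcal E$ be the event that every student makes at most $L$ applications and at most three repeats. We show that $\Pr(\mathcal E)=1-O(1/n)$.

By (D2), with probability $1-O(1/n)$ the run ends by time $3\ln n$ and no school has more than $C\ln n$ applicants. Fix a student and let her enter last, so that the run ends at the next draw of an undrawn school. An application by her to a school with at most $C\ln n$ earlier applicants is accepted with probability at least $c/\ln n$. If it is accepted, the run ends before that school is drawn again with probability at least $1/(1+\Delta)$. So she makes more than $L$ such applications with probability at most $(1-c/\ln n)^L=n^{-\omega(1)}$.

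If she makes at most $L$ applications and at least four repeats, then four of her first $L+4$ draws are repeats. This has probability $O(L^8/n^4)$. A union bound over students finishes the step. On $\mathcal E$ we have $\Gamma\subseteq\Gamma_L$.

\medskip\noindent\textbf{Step 2} [Sizes $k\le n/\ln^7n$]. Call a school \emph{thin} if it has at most eight applicants. We first show that, with probability $1-O(n^{-c})$, any two thin schools are at distance more than $4$ in $\Gamma$.

Fix $\beta\in(\gamma,1/2)$ and define $\tau$ by $\sum_se^{-w_s\tau}=n^\beta$. Then $\ln n/(2\Delta)\le\tau\le\ln m$. By (D2) and Chernoff's inequality, a run without at most three given students ends before time $\tau$ with probability at most $e^{-n^\beta/8}$. Let $\pi_s$ be the probability that a Poisson variable with mean $w_s\tau$ is at most $32$. Then $\sum_s\pi_s\le n^{\beta+o(1)}$.

Fix a possible path of length $2$ or $4$ between distinct schools $s$ and $s'$. On $\mathcal E$, a thin school is drawn at most $32$ times. By (D1), the same is true in the run without the students on the path. For both $s$ and $s'$ this has probability at most $\pi_s\pi_{s'}+e^{-n^\beta/8}$, independently of those students' lists. By \eqref{eq:edges}, the expected number of such paths in $\Gamma_L$ with given ends is $O(L^4/n)$. Summing over $s,s'$ gives $n^{2\beta-1+o(1)}$, as required.

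Next, by \eqref{eq:edges}, the probability that some $k$ students and $k$ schools span at least $4k$ edges of $\Gamma_L$ is at most
\[
\binom nk\binom mk\binom{k^2}{4k}(\alpha L)^{4k}\le\big(CL^4k^2/n^2\big)^k.
\]
The sum over $k\le n/\ln^7n$ is $O(1/n)$.

Outside these events, let $(A,W)$ be a bottleneck of size $k\le n/\ln^7n$. It spans fewer than $4k$ edges, so more than half the schools in $W$ have at most seven applicants in $A$. They are thin, because only a school's DA student can be an applicant outside $A$. By connectivity, each thin school in $W$ has another school of $W$ at distance $2$. These other schools are distinct and not thin, since thin schools are at distance more than $4$. So at most half of $W$ is thin, a contradiction.

\medskip\noindent\textbf{Step 3} [Sizes $n/\ln^7n<k\le(1-\varepsilon)n$]. Call a student \emph{lucky} if she makes at most $\eta\ln n$ applications, and let $j=\lfloor\sqrt n\rfloor$. By Lemma~\ref{lem:accept}, the expected number of $j$-sets of lucky students is at most $\binom nj(C\eta)^j$. If at least $\varepsilon n/2$ students are lucky, there are at least $\binom nj(\varepsilon/4)^j$ such sets. For a small constant $\eta>0$, Markov's inequality shows that this has probability at most $2^{-j}$.

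Otherwise, for any bottleneck $(A,W)$ of the present size, the students outside $A$ make at least $M=\lfloor\varepsilon\eta n\ln n/2\rfloor$ draws. At most $k$ of these land in $W$, because such a student is never rejected by a school in $W$. For fixed $(A,W)$, (D2) bounds the probability of this by
\[
\Pr\big(\mathrm{Bin}(M,k/(\Delta m))\le k\big)\le e^{-ck\ln n}.
\]
There are at most $(Cn/k)^{2k}=e^{O(k\ln\ln n)}$ pairs, so the total is $n^{-\omega(1)}$.

\medskip\noindent\textbf{Step 4} [The case $m<n$]. Call a student \emph{short} if DA assigns her one of her first $L$ choices. By \eqref{eq:edges} and Lemma~\ref{lem:accept}, the probability that some school has four short neighbours in $\Gamma_L$ is at most $mn^4(\alpha L)^4(L\rho_4)^4=n^{-1/3+o(1)}$. Suppose that no school does.

The event that a given set $U$ is the set of unassigned students does not depend on the lists of $U$. Indeed, changing these lists keeps $\delta$ stable, and all stable matchings leave the same students unassigned \citep{MW}.

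Let $W$ be a set of $k$ schools, where $1\le k\le k_0=\lceil\Delta m\ln(4/\varepsilon)/L\rceil$. A student is adjacent to $W$ in $\Gamma_L$ with probability $p\ge1-e^{-kL/(\Delta m)}$, so $mp\ge ckL$. The number of such students is $\mathrm{Bin}(n,p)$. By the previous paragraph, the number of unassigned ones is $\mathrm{Bin}(n-m,p)$. As $n\le\Delta m$, each count is within $\varepsilon mp/8$ of its mean except with probability $2e^{-ckL}$. A union bound over the at most $m^k$ sets of each size costs $n^{-\omega(1)}$.

Thus at least $(1-\varepsilon/4)mp-3k$ assigned students envy a school in $W$. This exceeds $k$, and for $k=k_0$ it exceeds $(1-\varepsilon)m$. Larger sets contain a set of size $k_0$. So no bottleneck has size at most $(1-\varepsilon)m$, and $(1-\varepsilon)m\ge m-\varepsilon n$. \qed

\section{Proof of Theorem \ref{thm:rate}}\label{app:rate}

Let $m\ge n$. A \emph{trap} consists of distinct students $a,b,h$ and distinct schools $s,t$ such that:
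\begin{enumerate}
\item[(T1)] the list of $a$ begins with $t,s$, that of $b$ with $s,t$, and that of $h$ with $s$;
\item[(T2)] $\delta_h\neq t$ is the second choice of $h$; the ranks of $(\delta_a,\delta_b)$ in the lists of $(a,b)$ are $(2,3)$, $(3,2)$ or $(3,3)$; and each of $\delta_a,\delta_b,\delta_h$ is envied;
\item[(T3)] $a\pr_sh\pr_sb$; and $b\pr_ta$ if the ranks are not $(3,3)$.
\end{enumerate}
A trap is \emph{locked} if $b\pr_ta$. A matching $\mu$ is \emph{caught} in the trap if $\mu_a=s$ and $\mu_b=t$, in which case it is inefficient.

Let $\mathcal G$ be the event that the conclusion of Lemma~\ref{lem:bottle} holds, no cyclic cluster has size between $4$ and $2\varepsilon n$, and no three students and three schools span at least seven edges of $\Gamma_4$. By Lemmas~\ref{lem:cluster} and~\ref{lem:bottle} and by \eqref{eq:edges}, $\Pr(\mathcal G)=1-O(1/\ln^4n)$. Steps 1--3 assume $\mathcal G$, so \eqref{eq:small} applies.

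\medskip\noindent\textbf{Step 1} [An inefficient saturated matching is caught in a trap]. Let $\mu$ be such a matching, and take $a,b,h$ and the improving cycle from Lemma~\ref{lem:veto}. By \eqref{eq:small} and $\mathcal G$, the cyclic cluster $\Out_\mu(h)$ equals $\{a,b,h\}$. Its members make at most four applications each. With their schools under $\mu$, they span three edges $(i,\mu_i)$ and one more edge for each arc. So there are at most three arcs, which must be $h\to a$, $b\to a$ and $a\to b$.

Put $s=\mu_a$ and $t=\mu_b$. Then $h$ envies only $s$, and $a,b$ envy nothing outside $\{s,t\}$. As the cycle is improving, (T1) holds and $\delta_a,\delta_b$ have rank $2$ or $3$. All three students are improvable, so their DA schools are envied. Ranks $(2,2)$ would leave $h$ on no cycle of $D_\delta$. Since $\delta_h=\mu_h\ne t$, (T2) holds.

Justifiability gives $a\pr_sh$. If $\delta_a=s$, then $a$ is left out, and justifiability gives $b\pr_ta$. If $\delta_b=t$, stability gives the same. So (T3) holds.

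\medskip\noindent\textbf{Step 2} [A locked trap catches every saturated matching]. Fix any trap and put $T=\{a,b,h\}$. We claim that, for every improvement $\nu$ and every $x\in T$,
\begin{equation}\label{eq:closed}
|\Out_\nu(x)|\le\varepsilon n+1\quad\Longrightarrow\quad\Out_\nu(x)\subseteq T.
\end{equation}
Indeed, let $Z=\Out_\nu(x)$. The set $\nu(Z)$ contains at least one of $s,t$, and contains both if $T\subseteq Z$. So $Y=\nu(Z)\cup\{s,t\}$ has at most $|Z\cup T|$ elements. It shows that $Z\cup T$ is a cyclic cluster, with cycle $a,s,b,t$. Hence $|Z\cup T|=3$.

By (T2), each $x\in T$ reaches in $D_\delta$ a student outside $T$ who holds $s$ or $t$. So $|\Out_\delta(x)|>\varepsilon n+1$ by \eqref{eq:closed}. Also $|\In_\delta(x)|>n-\varepsilon n$ by (F4). The two sets share a student other than $x$, so $x$ is improvable.

Let $\mu$ be saturated. If $\mu_h\ne s$, then $h$ is left out, and $\Out_\mu(h)\subseteq T$ by \eqref{eq:small} and \eqref{eq:closed}. So $s$ is held by $a$ or $b$, and $h\pr_sb$ excludes $b$. As $a$ envies $t$, its holder is in $T$ too, and must be $b$. Thus $\mu$ is caught.

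If $\mu_h=s$, then $a$ is a beneficiary: either she has left $s$, or she envies $s$ and outranks $h$ there. So $\mu_a=t$. Then $b$ is left out and envies $t$, which forces $a\pr_tb$. This case therefore requires an unlocked trap.

\medskip\noindent\textbf{Step 3} [An unlocked trap catches some saturated matchings but not all]. Let $\mu$ be saturated. By Step 2, one student $x\in\{b,h\}$ is left out, and the other, $y$, shares the schools $s,t$ with $a$. Thus $\Out_\mu(x)=T$, and no arc leaves $\{a,y\}$. It suffices to find a saturated matching that benefits $x$.

Let $j\notin T$ be the holder of $\delta_y$ under $\mu$. Suppose that $j$ does not reach $x$. Then $\Out_\mu(j)$ is disjoint from $\In_\mu(x)$, and has fewer than $\varepsilon n$ students by (F4). Because of the edge $(y,\delta_y)$, its union with $T$ is a cyclic cluster of size at least $4$, contrary to $\mathcal G$. So there is a path from $j$ to $x$, and it avoids $a$ and $y$.

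Likewise, for $z\in\RR(\mu)\setminus\{x\}$, the set $\Out_\mu(z)$ is disjoint from $T$: otherwise their union would contradict $\mathcal G$, by \eqref{eq:small}. So $z$ envies neither $s$, nor $t$, nor any school held on the path.

Now return $y$ to $\delta_y$, and move each student on the path other than $x$ to her successor's seat. If $x=h$, give $s$ to $h$ and $t$ to $a$. If $x=b$, give $s$ to $a$ and $t$ to $b$. No student $z$ as above has her priority violated. Neither does $y$, since $a\pr_sh\pr_sb$ and $a\pr_tb$. The new matching is thus justifiable and benefits $x$. Enlarge its beneficiary set to a maximal one among justifiable matchings, and then make justifiable Pareto improvements for as long as possible. The result is saturated and benefits $x$.

\medskip\noindent\textbf{Step 4} [Counting traps]. There are four kinds of trap. The table lists, for each, the required comparisons between students rejected by the same school, and their probability $\kappa$.
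\[
\begin{array}{llll}
\text{ranks}&\text{locked?}&\text{comparisons}&\kappa\\\hline
(2,3)&\text{yes}&h\pr_sb,\ \ b\pr_ta&1/4\\
(3,2)&\text{yes}&a\pr_sh\pr_sb&1/6\\
(3,3)&\text{yes}&a\pr_sh\pr_sb,\ \ b\pr_ta&1/12\\
(3,3)&\text{no}&a\pr_sh\pr_sb,\ \ a\pr_tb&1/12
\end{array}
\]
Fix a kind, a tuple $(a,b,h,s,t)$, and lists for $a,b,h$ that satisfy (T1). Call the DA schools prescribed by (T2) the \emph{targets}. We require that they are distinct and that the target of $h$ is not $t$.

Run DA without $a,b,h$. For $v$ equal to $s$, $t$ or a target, let $N_v$ be its number of applicants. With probability $1-O(n^{-c})$, this run ends between the times $\tau$ and $3\ln n$ of Appendix~\ref{app:lemmas}, and each student makes at most $L+3$ draws. The probability that someone draws $v$ twice in her first $L+3$ draws is $O(L^2/n)$. So (D2) gives $c\ln n\le N_v\le C\ln n$ with probability $1-O(n^{-c})$.

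In the uniform balanced market, the run ends at the fourth largest of $n$ independent exponential variables of rate $1$. There, for each fixed $\theta>0$, the same argument gives $|N_v-\ln n|\le\theta\ln n$ except with polynomially small probability.

Condition on such a run. By (D1), a trap requires each of $a,b,h$ to outrank all earlier applicants at her target, and requires the comparisons in the table. These conditions concern different schools or disjoint sets of students, so together they have probability
\[
\kappa\prod_{v\text{ a target}}\frac1{N_v+1}.
\]
Given these conditions, the trap occurs with probability $1-O(1/\ln n)$. Indeed, each application that precedes a target outranks all earlier applicants with probability $O(1/\ln n)$. If none does, then $a,b,h$ take their targets and displace three students. The remaining run has expected duration at most $3$, so in expectation it draws the targets $O(1)$ times. By (D3), each such draw displaces the holder with probability $O(1/\ln n)$.

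There are $\Theta(n^5)$ tuples, and each has suitable lists with probability $\Theta(n^{-5})$. In the uniform balanced market, the product of these quantities is $1+o(1)$. The expected number of traps of each kind is therefore $\Theta(1/\ln^3n)$ in general, and $(\kappa+o(1))/\ln^3n$ in the uniform balanced market.

By (T1) and (T2), a trap is determined by its set of students. Two distinct traps thus involve at least four students, each assigned her second or third choice. The edges of $\Gamma_2$ specified by (T1) for the two traps form a graph with a cycle in every component, and so with at least as many edges as vertices. By \eqref{eq:edges} and Lemma~\ref{lem:accept}, the expected number of pairs of distinct traps is $O(1/\ln^4n)$.

On $\mathcal G$, if there is at most one trap, Steps 1--3 show that some saturated matching is inefficient exactly when there is a trap, and all are inefficient exactly when there is a locked trap. By Bonferroni's inequalities, the probabilities of these events differ from the expected numbers of traps and of locked traps by $O(1/\ln^4n)$. Finally, $\frac14+\frac16+\frac1{12}=\frac12$ and $\frac12+\frac1{12}=\frac7{12}$. \qed

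\section{Proof of Theorem \ref{thm:np}}\label{app:np}

Justifiability and efficiency can be checked in polynomial time, so the decision problem is in NP. We reduce from 3-SAT.

\medskip\noindent\textbf{Step 1} [Construction]. There is a special student $z$, who finds every school acceptable. Every other student $v$ owns a school $o(v)$ with one seat, where she has first priority and $z$ has second priority. She lists the schools specified below, followed by $o(v)$. Unspecified comparisons are arbitrary.

Assigning every owner to her school is stable. So all owners are assigned under DA, $z$ is unassigned, and stability forces $\delta_v=o(v)$ for all $v\ne z$.

A \emph{selector} of order $d\in\{2,3\}$ has students $p_1,\dots,p_d$ and $u_1,\dots,u_d$, and $d-1$ \emph{helpers}.
\begin{itemize}
\item Student $p_j$ envies $o(u_j)$.
\item Each helper envies $o(u_1),\dots,o(u_d)$, in this order, and outranks $p_j$ at $o(u_j)$.
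\item Student $u_j$ envies first $o(p_j)$ and then the helpers' schools, in an order common to all $j$.
\end{itemize}
For each variable take a selector of order $2$, whose students $p_1,p_2$ represent its two literals. For each clause take a selector of order $3$. The student representing the $j$-th literal of a clause also envies that clause's school $o(p_j)$, and outranks $u_j$ there.

Finally, add a \emph{ring} of $K\ge2$ students, each of whom envies only the next one's school. All students $u_j$ of clause selectors also envy one fixed ring school, where they outrank the ring student who envies it.

Arcs of $D_\delta$ between these groups lead only from variables to clauses and from clauses to the ring. So every improvement trades only within groups. Every student except $z$ is improvable.

\medskip\noindent\textbf{Step 2} [If the ring trades, the formula is satisfiable]. Suppose a justifiable matching executes the ring. Then all three students $u_j$ of each clause benefit. A clause has only two helper schools, so some $u_j$ receives $o(p_j)$. The corresponding literal student must then benefit too.

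If a literal student benefits, she takes a school at which her helper outranks her. So the helper benefits, and takes the only school in that selector which the opposite literal envies. The literals that benefit are therefore consistent, and they satisfy every clause.

\medskip\noindent\textbf{Step 3} [The converse]. Given a satisfying assignment, choose in each selector an index $j$ that corresponds to a true literal. Let $p_j$ and $u_j$ swap schools, let each other $u_k$ swap with a different helper, and execute the ring.

Only the unchosen students $p_k$ are left out. Each school they envy is held by a helper who outranks them or, for a false literal, by the owner of an unchosen clause school. So the matching is justifiable.

An improving cycle would lie within one selector and avoid $p_j$ and $u_j$, who hold their best schools in it. A helper on the cycle could then only point to another helper, which is impossible since helpers share one ranking. An unchosen $p_k$ could only point to a helper. The remaining students $u_k$ hold helpers' schools and rank them alike. Hence there is no improving cycle, and the matching is Pareto-efficient.

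\medskip
Every efficient improvement executes the ring, so Steps 2 and 3 prove NP-completeness. Let $N$ be the number of students outside the ring. The largest number of beneficiaries of a justifiable matching is at least $K$ if the formula is satisfiable, and at most $N$ otherwise. With $K=N^{\lceil2/\theta\rceil}$, we have $K/N\ge K^{1-\theta/2}>(K+N)^{1-\theta}$ for large $N$. This proves the second claim. \qed

\end{document}
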